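\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Nonconvex singularities of capillary mean curvature flow]{Nonconvex singularities of mean convex capillary mean curvature flow in $\R^{n+1}_+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Huisken--Sinestrari convexity estimate, which Edelen extended to mean curvature flow with free boundary, is false for every obtuse contact angle and in every dimension $n\ge2$. It fails along the flow of any reflection symmetric convex hypersurface in a half-space whose boundary is small enough. For rotationally symmetric data of this kind, we prove that the singularity is of Type I and that its tangent flows are strictly mean convex, nonconvex self-shrinkers.
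\end{abstract}
\maketitle

\section{Introduction}

The theory of mean convex mean curvature flow rests on the {\it convexity estimate} of Huisken and Sinestrari \cite{HS} (see also White \cite{W}). It states that along the flow of a closed hypersurface with mean curvature $H>0$, for every $\eta>0$ there is a constant $C_\eta$ such that the smallest principal curvature satisfies
\begin{equation}\label{eq:HS}
\kappa_1\ge-\eta H-C_\eta .
\end{equation}
Consequently all blow-up limits are convex. In this paper we ask whether \eqref{eq:HS} survives when the hypersurface has a boundary that slides along a hyperplane at a fixed angle.

Write points of $\R^{n+1}$ as $x=(x',y)\in\R^n\times\R$, and set $e=(0,1)$, $\R^{n+1}_+=\{y\ge0\}$ and $P=\{y=0\}$. A {\it capillary hypersurface} with contact angle $\theta\in(0,\pi)$ is a smooth connected immersed hypersurface $\Sigma^n\subset\R^{n+1}_+$ that meets $P$ exactly along $\pa\Sigma$, with a unit normal $\nu$ such that
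\begin{equation}\label{eq:angle}
\la\nu,e\ra=\cos\theta\quad\text{on }\pa\Sigma .
\end{equation}
We call it {\it convex} if, together with a region of $P$, it bounds a compact convex body $\Omega$ with outer normal $\nu$. A {\it capillary flow} is a family $\Sigma_t$ of such hypersurfaces with normal velocity $-H\nu$. A {\it capillary self-shrinker} is a capillary hypersurface satisfying
\begin{equation}\label{eq:shrinker}
H=\tfrac12\la x,\nu\ra .
\end{equation}

For $\theta=\pi/2$, the free boundary case, the picture matches that for closed hypersurfaces. Stahl \cite{St} proved that strictly convex hypersurfaces on an umbilic barrier shrink to half-points. Buckland \cite{B} obtained a monotonicity formula and studied the mean convex Type I singularities. Edelen \cite{E} then proved the convexity estimate \eqref{eq:HS} for mean convex flows on general smooth barriers.

Less is known for other angles. Altschuler and Wu \cite{AW} studied graphs over a fixed convex domain, and Bellettini and Kholmatov \cite{BK} constructed weak solutions in a half-space. Convexity is preserved in some acute situations, for instance for the graphs of Freire \cite{F} and for the inverse curvature flow of Wang, Weng and Xia \cite{WWX}. A loss of convexity at the boundary would not by itself contradict \eqref{eq:HS}, which only concerns the leading order of the curvature at a singularity. To our knowledge, it had not been decided whether Edelen's theorem extends to obtuse angles. Our first result shows that it never does, even if the initial hypersurface is strictly convex.

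\begin{thm}\label{thm:main}
Let $n\ge2$, $\theta\in(\pi/2,\pi)$ and $\rho\in(0,1)$. There are $\delta=\delta(n,\theta)>0$ and $\varepsilon=\varepsilon(n,\theta,\rho)>0$ with the following property. Let $\Sigma_0$ be a convex capillary hypersurface, invariant under the reflections $x_i\mapsto-x_i$, $1\le i\le n$, such that
\[
\pa\Sigma_0\subset \overline B_\varepsilon(0)\qquad\text{and}\qquad B_\rho(e)\subset\Omega_0 .
\]
Then the maximal capillary flow $\{\Sigma_t\}_{0\le t<T}$ has $H>0$ for $t>0$, we have $T<\infty$, and there are times $t_k\to T$ and points $p_k\in\pa\Sigma_{t_k}$ with
\[
\kappa_1(p_k)\le-\delta\max_{\Sigma_{t_k}}|A|\longrightarrow-\infty .
\]
In particular, if $\eta<\delta/\sqrt n$, then \eqref{eq:HS} holds for no constant $C_\eta$.
\end{thm}

\begin{rmk}
Such data exist for every obtuse angle. With $\sigma=-\cot\theta$, the hypersurface
\[
|x'|=(\varepsilon+\sigma y)\sqrt{1-y^2/9},\qquad 0\le y\le3,
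\]
is smooth and strictly convex, satisfies \eqref{eq:angle}, and encloses a ball $B_\rho(e)$ with $\rho$ independent of $\varepsilon$.
\end{rmk}

\begin{rmk}
The reflection symmetry is used only to keep the boundary from crossing itself. The mechanism behind the nonconvexity, Lemma \ref{lem:key}, needs neither symmetry nor mean convexity. Our arguments do not decide the case of acute angles.
\end{rmk}

For closed mean convex flows, the self-shrinkers that arise at singularities are products of spheres or plane curves with Euclidean spaces (Huisken \cite{H90,H93}). Our second result identifies a singularity model of a different kind. We call a capillary self-shrinker a {\it trumpet} if it has the form $\{|x'|=U(y),\ y\ge0\}$ with
\[
U''>0\qquad\text{and}\qquad U-yU'>0\qquad\text{on }[0,\infty).
\]
The first inequality says that $\kappa_1<0$ everywhere, and the second that $H>0$.

\begin{thm}\label{thm:trumpet}
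In the situation of Theorem \ref{thm:main}, assume that $\Sigma_0$ is rotationally symmetric about the $y$-axis. Then the radius $r(t)$ of $\pa\Sigma_t$ and the curvature satisfy
\[
C^{-1}\sqrt{T-t}\le r(t)\le C\sqrt{T-t},\qquad \max_{\Sigma_t}|A|\le\frac{C}{\sqrt{T-t}}
\]
for some $C$ and all $t$ near $T$. Every sequence $t_k\to T$ has a subsequence along which $(T-t_k)^{-1/2}\Sigma_{t_k}$ converges locally smoothly to a trumpet. Moreover, on $\pa\Sigma_t$ we have $H\to\infty$ and $\limsup_{t\to T}\kappa_1/H<0$.
\end{thm}

\begin{rmk}
Trumpets, regarded as conical ends of self-shrinkers, are due to Kleene and M\o ller \cite{KM}, who parametrized them by their asymptotic cones. We need one for each obtuse angle, and give a short shooting argument in Lemma \ref{lem:trumpet}. The idea of forcing a singularity with a self-shrinking barrier goes back to Angenent \cite{A}. Theorem \ref{thm:trumpet} is also an analogue of the focusing of annular flames studied by Galaktionov, Hulshof and V\'azquez \cite{GHV}, which corresponds formally to $\theta\to\pi$.
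\end{rmk}

\begin{rmk}
When $\theta=2\pi/3$, the union of $\Sigma_t$, its mirror image in $P$ and the flat region spanning $\pa\Sigma_t$ is a mean curvature flow with a triple junction, in the sense of \cite{DGK}. Thus a double bubble with two convex chambers can develop a nonconvex Type I singularity.
\end{rmk}

\section{Preliminaries}

This section contains the basic identities, the standard estimates that we quote, and the construction of the barrier. From now on $n\ge2$ and $\theta\in(\pi/2,\pi)$, and we write
\[
\beta=-\cos\theta>0,\qquad \sigma=-\cot\theta>0,\qquad v=-\la\nu,e\ra .
\]

\subsection{Capillary flows}
Our sign convention is $A(X,Y)=\la D_X\nu,Y\ra$. Along $\pa\Sigma$ there is a horizontal unit normal $\xi$ of $\pa\Sigma$ such that $\nu$ and the outer conormal $\mu$ are given by
\[
\nu=\sin\theta\,\xi+\cos\theta\,e,\qquad \mu=\cos\theta\,\xi-\sin\theta\,e .
\]
Since $\pa\Sigma_t$ stays in $P$, it moves with velocity $-H\nu-\cot\theta\,H\mu=-(H/\sin\theta)\,\xi$. Let $\cL=\pa_t-\Delta-|A|^2$, with $\pa_t$ taken in the normal direction. We recall the standard equations
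\begin{equation}\label{eq:evol}
\cL H=0,\qquad \cL\nu=0,\qquad \cL\la x,\nu\ra=-2H,\qquad (\pa_t-\Delta)x=0 .
\end{equation}

\begin{lem}\label{lem:bdry}
Along $\pa\Sigma_t$, the conormal $\mu$ is a principal direction. If $\kappa_\mu$ is its principal curvature, then
\begin{equation}\label{eq:v}
v=\beta,\qquad \na_\mu v=\sin\theta\,\kappa_\mu ,
\end{equation}
and each of the functions $f=H$, $f=\la x,\nu\ra$ and $f=\nu_i$, $1\le i\le n$, satisfies
\begin{equation}\label{eq:robin}
\na_\mu f=\cot\theta\,\kappa_\mu f .
\end{equation}
\end{lem}

\begin{proof}
We have $\na v=-A(e^\top)$, and $e^\top=-\sin\theta\,\mu$ on the boundary. As $v$ is constant there, $A\mu$ is parallel to $\mu$, and \eqref{eq:v} follows. For horizontal $X$ we have $\la\mu,X\ra=\cot\theta\,\la\nu,X\ra$, which gives \eqref{eq:robin} for $\la x,\nu\ra$ and $\nu_i$. Finally, differentiating \eqref{eq:angle} along the boundary velocity and using $\pa_t\nu=\na H$ gives $\la\na H-\cot\theta\,H\kappa_\mu\mu,e\ra=0$. This is \eqref{eq:robin} for $H$.
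\end{proof}

Near a boundary point $p$, the flow is the graph of a function $u(z,y,t)$ over a half-ball in the vertical hyperplane $\xi(p)^\perp$. This function solves the graphical mean curvature flow with the oblique condition $u_y=\sigma\sqrt{1+|D_zu|^2}$ on $\{y=0\}$. A bound on $|A|$ provides such graphs of uniform size with bounded $D^2u$ and $u_t$. The $W^{2,1}_p$ estimates for tangential difference quotients and the Schauder estimates \cite{LSU,L} then bound all higher derivatives. We shall use the following standard consequences; for short time existence see also \cite{BK}.

\begin{lem}\label{lem:std}
\begin{enumerate}
\item A compact capillary hypersurface has a unique maximal immersed capillary flow on some interval $[0,T)$. It is $C^{2}$ in space up to $t=0$ and smooth for $t>0$. If $T<\infty$, then $|A|$ is unbounded.
\item Consider pointed capillary flows on time intervals exhausting $(-\infty,0]$, with $|A|$ uniformly bounded. After translations, a subsequence converges locally smoothly to a complete connected ancient flow. The limit is a capillary flow if the intrinsic distance from the base point to the boundary stays bounded, and it has no boundary if this distance tends to infinity. The same holds on $(-\infty,0)$ with bounds that are locally uniform in time.
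\end{enumerate}
\end{lem}

\subsection{Interior estimates}
The next lemma restates Theorems 2.1 and 3.1 of \cite{EH}.

\begin{lem}[Ecker--Huisken \cite{EH}]\label{lem:EH}
Let $\{\Sigma_t\}_{0\le t\le t_1}$ be a proper mean curvature flow with no boundary points in $\overline B_R(p)$. Let $\omega$ be a unit vector and $c>0$.
\begin{enumerate}
\item If $\la\nu,\omega\ra\ge c$ on $\Sigma_0\cap B_R(p)$, then $\la\nu,\omega\ra\ge c/2$ on $\Sigma_t\cap B_{R/2}(p)$ for $t\le R^2/(8n)$.
\item If $\la\nu,\omega\ra\ge c$ on $\Sigma_t\cap B_R(p)$ for all $t\le t_1$, then $|A|^2\le C(n)c^{-4}(t^{-1}+R^{-2})$ on $\Sigma_t\cap B_{R/2}(p)$.
\end{enumerate}
\end{lem}

\subsection{Catenoids and trumpets}
On a hypersurface $|x'|=U(y)$, put $W=\sqrt{1+U'^2}$. Then
\[
v=\frac{U'}W,\qquad H=\frac{n-1}{UW}-\frac{U''}{W^3},\qquad \la x,\nu\ra=\frac{U-yU'}{W},
\]
and \eqref{eq:angle} reads $U'(0)=\sigma$.

Let $\mathcal C$ be the piece of catenoid given by $H=0$, $U(0)=1$ and $U'(0)=\sigma$. It has $U''>0$ and $U^{n-1}/W\equiv\sin\theta$, and therefore $\la x,\nu\ra=\sin\theta\,|x'|^{2-n}-yv$. As $|x'|\to\infty$ we have $v\to1$, while $y$ increases, and $y\to\infty$ if $n=2$. Hence
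\begin{equation}\label{eq:cat}
A(e^\top,e^\top)<0\ \text{ on }\mathcal C,\qquad \la x,\nu\ra<0\ \text{ on $\mathcal C$ for $|x'|$ large}.
\end{equation}

With $q=U''/W^2$ and $\Psi=U-yU'$, equation \eqref{eq:shrinker} becomes
\begin{equation}\label{eq:ode}
q+\frac\Psi2=\frac{n-1}{U},
\end{equation}
and its solutions satisfy
\begin{equation}\label{eq:ode2}
\Psi'=-yW^2q,\qquad q'=-\frac{(n-1)U'}{U^2}+\frac y2W^2q .
\end{equation}

\begin{lem}\label{lem:trumpet}
There is a trumpet with contact angle $\theta$. Its profile satisfies
\begin{equation}\label{eq:cones}
a+\sigma y\le U(y)\le a+\sigma_\infty y
\end{equation}
with $a=U(0)$ and some $\sigma_\infty<\infty$.
\end{lem}

\begin{proof}
Let $a_0=\sqrt{2(n-1)}$. For $a\in(0,a_0)$, solve \eqref{eq:ode} with $U(0)=a$ and $U'(0)=\sigma$. Then $q(0)>0$ and $\Psi(0)>0$. Let $[0,y_a)$ be the largest interval on which the solution exists and both $q$ and $\Psi$ are positive. There $\sigma\le U'<U/y$, and $U/y$ decreases. So if $y_a<\infty$, the solution continues past $y_a$, and one of $q$, $\Psi$ vanishes at $y_a$. They cannot both vanish, by \eqref{eq:ode}, and the one that does has negative derivative, by \eqref{eq:ode2}. Thus
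\[
I_q=\{a: y_a<\infty,\ q(y_a)=0\},\qquad I_\Psi=\{a: y_a<\infty,\ \Psi(y_a)=0\}
\]
are disjoint open subsets of $(0,a_0)$.

For $a=a_0$ we have $q(0)=0$, $q'(0)<0$ and $\Psi(0)>0$, so $I_q$ contains all $a$ slightly less than $a_0$. As $a\to0$, the function $U(ay)/a$ converges to the profile of $\mathcal C$. On $\mathcal C$, the function $q$ stays positive and $\Psi$ changes sign by \eqref{eq:cat}, so $I_\Psi$ contains all small $a$. By connectedness, $y_a=\infty$ for some $a$, and this solution is a trumpet. Its slope increases and is at most $U(1)$ for $y\ge1$, which gives \eqref{eq:cones}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We first show that a singularity at the boundary is nonconvex whenever the normal points downward near $P$. Afterwards we check that the flows in Theorem \ref{thm:main} have such a singularity. Set
\[
K(t)=\max_{s\le t}\max_{\Sigma_s}|A|,
\]
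and call $t$ a {\it record time} if $K(t)=\max_{\Sigma_t}|A|$.

\begin{lem}\label{lem:key}
There is $\delta=\delta(n,\theta)>0$ with the following property. Let $\{\Sigma_t\}_{0\le t<T}$ be a compact capillary flow with $K(t)\to\infty$ as $t\to T<\infty$. Assume that
\begin{enumerate}
\item for some $h>0$, we have $v\ge0$ on $\Sigma_t\cap\{y\le h\}$ for all $t$;
\item for every $s>0$, the curvature $|A|$ is bounded on $\Sigma_t\cap\{y\ge s\}$ uniformly in $t$.
\end{enumerate}
Then there is a constant $\Lambda$, depending on the flow, such that
\begin{equation}\label{eq:vlower}
v\ge\beta-\Lambda y\quad\text{on }\Sigma_t\text{ for all }t,
\end{equation}
and $\min_{\pa\Sigma_t}\kappa_\mu\le-\delta K(t)$ at all record times $t$ close enough to $T$.
\end{lem}

\begin{proof}
On $\pa\Sigma_0$ we have $v=\beta$, and $\Sigma_0$ is transverse to $P$. So we can choose $\Lambda\ge2/h$ such that $f=v-\beta+\Lambda y$ is nonnegative on $\Sigma_0$. At all times, $f=0$ on the boundary and $f\ge0$ where $y\ge h$. Where $y\le h$, \eqref{eq:evol} gives $(\pa_t-\Delta)f=|A|^2v\ge0$. The maximum principle yields \eqref{eq:vlower}.

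Suppose now that no $\delta$ works. Then for each $j$ there is a flow as in the statement, with constant $\Lambda_j$, that has record times arbitrarily close to its final time at which $\min\kappa_\mu>-K/j$. By (2), the height of a point of maximal curvature tends to zero along these times. Hence we can pick one such time $t_j$, and a point $o_j$ with $|A|(o_j,t_j)=K_j:=K(t_j)$, so that
\[
K_j^2t_j\ge j,\qquad \Lambda_j\,y(o_j)\le1/j,\qquad \Lambda_j/K_j\le1/j .
\]
Rescale the $j$-th flow parabolically by the factor $K_j$ around $(o_j,t_j)$. By Lemma \ref{lem:std}, a subsequence converges to a complete connected flow $\{\Gamma_s\}_{s\le0}$ with $|A|=1$ at the base point at time $0$. By \eqref{eq:vlower} and the choice of $o_j$, the limit satisfies $v\ge\beta$ everywhere. Also $\kappa_\mu\ge0$ on $\pa\Gamma_0$.

\subsection*{Case 1: the limit has no boundary}
Since $v\ge\beta$ and $\Gamma_s$ is complete, the vertical projection $\Gamma_s\to\R^n$ is a covering map. So $\Gamma_s$ is an entire graph. Apply Lemma \ref{lem:EH}(2) with $\omega=-e$ on the time interval $[-R^2,0]$ and let $R\to\infty$. It follows that $A=0$ on $\Gamma_0$, a contradiction.

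\subsection*{Case 2: the limit has boundary}
The function $v-\beta$ is nonnegative, vanishes on the boundary, and satisfies
\[
(\pa_s-\Delta)(v-\beta)=|A|^2v\ge0 .
\]
By \eqref{eq:v}, its outer derivative on $\pa\Gamma_0$ is $\sin\theta\,\kappa_\mu\ge0$. Hopf's lemma and the strong maximum principle therefore force $v\equiv\beta$ for $s\le0$. The equation then gives $A\equiv0$, which is again a contradiction.
\end{proof}

At an obtuse angle, two sheets can meet along $P$ without being tangent. The next lemma rules out the resulting reversal of the boundary normal, so that the trumpet can serve as a barrier.

\begin{lem}\label{lem:sym}
Let $\Sigma_0$ be convex and invariant under the reflections $x_i\mapsto-x_i$, $1\le i\le n$. Then $x_i\nu_i\ge0$ on $\Sigma_t$ for all $t<T$ and $1\le i\le n$.
\end{lem}

\begin{proof}
By uniqueness we can parametrize the flow equivariantly over $M=\Sigma_0$. Let $M_i=M\cap\{x_i>0\}$ and $N_i=M\cap\{x_i=0\}$. By symmetry, $x_i=\nu_i=0$ on $N_i$ at all times. Convexity and symmetry give $\nu_i\ge0$ on $M_i$ at $t=0$, and $\nu_i$ is not identically zero there. Using \eqref{eq:evol}, \eqref{eq:robin}, the strong maximum principle and Hopf's lemma, we obtain
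\begin{equation}\label{eq:nui}
\nu_i>0\quad\text{on }M_i\text{ for }t>0,
\end{equation}
including at the points of $M_i\cap\pa M$.

It remains to prove that $x_i\ge0$ on $M_i$. If not, then $x_i$ has a negative minimum on $\overline{M_i}\times[0,t_1]$ for some $t_1<T$. Since $x_i$ solves the heat equation, this minimum is attained at a point $p\in M_i\cap\pa M$ at some time $t>0$. There $\xi=\pm e_i$. By \eqref{eq:nui} and symmetry, $p\in N_j$ for all $j\ne i$.

Fix $j\ne i$. The circle $\pa M\cap\bigcap_{k\ne i,j}N_k$ passes through $p$, and at each time it is immersed in the $(x_i,x_j)$-plane with unit normal $\xi$. Its unit tangent $-\xi_je_i+\xi_ie_j$ points from $p$ into $M_j$ at time zero, and hence at all times by continuity. In this direction the derivative of $x_i$ is $-\xi_j$, which is negative on $M_j$ by \eqref{eq:nui}. So $x_i$ has no minimum at $p$, a contradiction.
\end{proof}

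\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a trumpet from Lemma \ref{lem:trumpet}, with profile $U$ and constants $a$, $\sigma_\infty$. Let $h=\rho/(4\sigma_\infty+8)$, and choose $\varepsilon\le\rho/8$ so small that
\[
\tau:=\Big(\frac{2\varepsilon}{a}\Big)^2\le\frac{h^2}{128n}.
\]
Initially $H\ge0$ and $H\not\equiv0$. By \eqref{eq:evol} and \eqref{eq:robin}, $H>0$ for $t>0$.

\subsection*{Step 1: a singularity forms by time $\tau$}
Let $u(y,t)=\sqrt{\tau-t}\;U(y/\sqrt{\tau-t})$, so that $\{|x'|=u(y,t)\}$ is a capillary flow. The tangent planes along $\pa\Sigma_0$ support $\Omega_0$, and $\xi$ takes every horizontal direction. Together with \eqref{eq:cones}, this gives
\[
|x'|\le\varepsilon+\sigma y<2\varepsilon+\sigma y\le u(y,0)\quad\text{on }\Sigma_0 .
\]

We claim that $|x'|<u(y,t)$ on $\Sigma_t$ for $t<\min\{T,\tau\}$. Otherwise there is a first point of contact. It cannot be an interior point, by the strong maximum principle. If it is a boundary point, then $|x'|$ is maximal on $\pa\Sigma_t$ there, so $\xi=\pm x'/|x'|$, and the sign is positive by Lemma \ref{lem:sym}. The two flows have the same contact angle, so they are tangent at this point. Write both as graphs over a half-ball in $\xi^\perp$. The difference of the graph functions solves a linear parabolic equation, has a strict sign at earlier times, and vanishes together with its gradient at the point of contact. This contradicts Hopf's lemma and proves the claim.

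If $T>\tau$, the claim would force the immersed $(n-1)$-manifold $\pa\Sigma_\tau$ to be a single point. Hence $T\le\tau$, and $K(t)\to\infty$ by Lemma \ref{lem:std}. From the claim and \eqref{eq:cones} we also get
\begin{equation}\label{eq:enclose}
|x'|\le2\varepsilon+\sigma_\infty y\quad\text{on }\Sigma_t .
\end{equation}
The maximum of $y$ does not increase, so the whole flow stays in a bounded set.

\subsection*{Step 2: the normal points downward near $P$}
Since $\Omega_0$ is convex and contains $B_\rho(e)$, we have $\la\nu,x-e\ra\ge\rho$ on $\Sigma_0$. Therefore, for every $p\in\R^{n+1}$,
\begin{equation}\label{eq:star}
\la\nu,p-e\ra\ge\rho/2\quad\text{on }\Sigma_0\cap \overline B_{\rho/2}(p).
\end{equation}
Taking $p=0$ gives $v\ge\rho/2$ on $\Sigma_0\cap\overline B_{\rho/2}(0)$. By \eqref{eq:enclose} and the choice of $h$, the ball $\overline B_{\rho/2}(0)$ contains $B_{h/2}(p)$ for every $p\in\Sigma_t$ with $y(p)\le h$. Lemma \ref{lem:EH}(1), with $\omega=-e$ and $R=h/2$, shows that $v\ge\rho/4$ on $\Sigma_t\cap\{y=h\}$ for all $t<T$. Since $v=\beta$ on $\pa\Sigma_t$ and $\cL v=0$, the maximum principle gives
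\begin{equation}\label{eq:graph}
v\ge\min\{\beta,\rho/4\}\quad\text{on }\Sigma_t\cap\{y\le h\}.
\end{equation}

\subsection*{Step 3: the curvature is bounded away from $P$}
It suffices to consider $p\in\Sigma_t$ with $t\ge T/2$. If $y(p)\ge h/2$, we use \eqref{eq:star} and Lemma \ref{lem:EH}(1) with $R=h/4$ and $\omega$ in the direction of $p-e$. (If $p=e$, the hypothesis of that lemma is vacuous.) Lemma \ref{lem:EH}(2) with $R=h/8$ then bounds $|A|(p)$. The bound is uniform because $|p-e|$ is bounded. If $s\le y(p)\le h/2$, we use \eqref{eq:graph} and Lemma \ref{lem:EH}(2) with $R=s/2$ and $\omega=-e$.

\smallskip
The hypotheses of Lemma \ref{lem:key} are now verified. Because $K(t)\to\infty$, there are record times $t_k\to T$, and the lemma gives points $p_k\in\pa\Sigma_{t_k}$ with $\kappa_1\le\kappa_\mu\le-\delta K(t_k)$. Finally, $H\le\sqrt n\,|A|$, so for $0<\eta<\delta/\sqrt n$,
\[
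(\kappa_1+\eta H)(p_k)\le-(\delta-\eta\sqrt n)K(t_k)\longrightarrow-\infty .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:trumpet}}

Throughout this section, $\Sigma_t$ is the rotationally symmetric flow of Theorem \ref{thm:trumpet}. Let $\nu_r$ be the radial component of $\nu$. Starting from the boundary, the profile curve in the $(|x'|,y)$-plane has unit tangent $(v,\nu_r)$, and $\nu_r>0$ off the axis by \eqref{eq:nui}. So the height increases along the profile. By \eqref{eq:graph}, the set $\Sigma_t\cap\{y\le h\}$ is a single graph of bounded slope over an annulus. On $\pa\Sigma_t$ we have
\begin{equation}\label{eq:rot}
H=\kappa_\mu+\frac{(n-1)\sin\theta}{r},\qquad r'=-\frac{H}{\sin\theta}<0 .
\end{equation}

\begin{lem}\label{lem:K}
We have $K(t)\le C/r(t)$ for $t$ near $T$. In particular, $r(t)\to0$.
\end{lem}

\begin{proof}
At a record time near $T$, Lemma \ref{lem:key}, \eqref{eq:rot} and $H>0$ give
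\[
\delta K\le-\kappa_\mu<\frac{(n-1)\sin\theta}r .
\]
For general $t$ near $T$, we have $K(t)=K(t')$ for a record time $t'\le t$ that is also near $T$, and $r(t')\ge r(t)$.
\end{proof}

The main point is to exclude a slow collapse of the boundary modelled on the static catenoid $\mathcal C$. For this we study the scale invariant quantity $m(t)=r(t)\,H|_{\pa\Sigma_t}>0$.

\begin{lem}\label{lem:m}
We have $\inf_{[T/2,T)}m>0$.
\end{lem}

\begin{proof}
Otherwise there are $t_k\to T$ such that $m_k:=m(t_k)\to0$ and $m\ge m_k$ on $[T/2,t_k]$. Rescale parabolically by the factor $1/r(t_k)$ around $(0,t_k)$. Denote the new time by $s\le0$ and the new boundary radius by $r_k(s)\ge1$. By Lemma \ref{lem:K} the rescaled curvatures are uniformly bounded, so a subsequence converges to an ancient capillary flow with $H\ge0$. On its boundary at $s=0$ we have $H=0$, and hence $\na_\mu H=0$ by \eqref{eq:robin}. Hopf's lemma and the strong maximum principle give $H\equiv0$. So the limit is the static catenoid $\mathcal C$.

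Using \eqref{eq:cat}, choose in turn $R>1$, $\gamma>0$, $C_1>0$ and $S>0$ such that, on $\mathcal C$,
\begin{align*}
\la x,\nu\ra+\gamma vy&<0&&\text{where }|x'|=R,\\
\la x,\nu\ra+\gamma vy&<C_1v&&\text{where }|x'|\le R,\\
2\gamma A(e^\top,e^\top)+C_1/S&<0&&\text{where }|x'|\le R .
\end{align*}
On the part of the $k$-th rescaled flow that converges to $\mathcal C\cap\{|x'|\le R\}$, and for $-S\le s\le0$, we compare
\[
w=\la x,\nu\ra+\gamma vy+\frac{C_1s}{S}\,v\qquad\text{with}\qquad \widehat H=\frac{\sin\theta}{m_k}\,H .
\]
By \eqref{eq:evol} and $\la\na v,\na y\ra=-A(e^\top,e^\top)$, for large $k$ we have
\[
\cL w=-2H+2\gamma A(e^\top,e^\top)+\frac{C_1}{S}\,v<0=\cL\widehat H .
\]
Also $w<0<\widehat H$ where $|x'|=R$ and where $s=-S$. On the contact boundary,
\[
w=r_k(s)\sin\theta-\frac{C_1\beta}{S}|s|,\qquad \widehat H\ge\frac{\sin\theta}{r_k(s)} ,
\]
where the inequality comes from $m\ge m_k$. Since $r_k(0)=1$ and $r_k'\to0$ uniformly on $[-S,0]$, it follows that $\widehat H\ge w$ on the contact boundary for large $k$, with equality at $s=0$.

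By the maximum principle, $\widehat H\ge w$ on the whole region. Hence $\na_\mu(\widehat H-w)\le0$ on the contact boundary at $s=0$. But there $\widehat H=\la x,\nu\ra=\sin\theta$, $y=0$ and $\na_\mu y=-\sin\theta$, so \eqref{eq:robin} gives
\[
\na_\mu(\widehat H-w)=\cot\theta\,\kappa_\mu\big(\widehat H-\la x,\nu\ra\big)+\gamma\beta\sin\theta=\gamma\beta\sin\theta>0 .
\]
This contradiction proves the lemma.
\end{proof}

We also need the capillary form of Huisken's monotonicity formula \cite{H90}, whose derivation we include. Let $D_t\subset P$ be the disc bounded by $\pa\Sigma_t$, and let $\Phi=(4\pi(T-t))^{-n/2}\exp\big(-|x|^2/(4(T-t))\big)$.

\begin{lem}\label{lem:mono}
For $0<t<T$,
\[
\frac{d}{dt}\left(\int_{\Sigma_t}\Phi+\beta\int_{D_t}\Phi\right)=-\int_{\Sigma_t}\left(H-\frac{\la x,\nu\ra}{2(T-t)}\right)^2\Phi .
\]
\end{lem}

\begin{proof}
On any hypersurface, $\pa_t\Phi+\operatorname{div}_\Sigma D\Phi+\la D\Phi,\nu\ra^2/\Phi=0$. Taking the motion of the boundary into account, the divergence theorem gives
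\begin{align*}
\frac d{dt}\int_{\Sigma_t}\Phi&=-\int_{\Sigma_t}\Big(H+\frac{\la D\Phi,\nu\ra}{\Phi}\Big)^2\Phi-\int_{\pa\Sigma_t}\big(\la D\Phi,\mu\ra+\cot\theta\,H\Phi\big),\\
\frac d{dt}\int_{D_t}\Phi&=-\int_{\pa\Sigma_t}\Big(\la D\Phi,\xi\ra+\frac{H\Phi}{\sin\theta}\Big).
\end{align*}
On $P$ we have $\la D\Phi,e\ra=0$. So the first boundary integral is $\cos\theta$ times the second, and they cancel in the sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trumpet}]
By Lemmas \ref{lem:K} and \ref{lem:m}, $m$ is bounded above and below by positive constants near $T$. By \eqref{eq:rot}, $(r^2)'=-2m/\sin\theta$, and $r\to0$. Thus $r$ is comparable to $\sqrt{T-t}$, and Lemma \ref{lem:K} gives the curvature bound. It also follows that $H=m/r\to\infty$ on the boundary.

Given $t_k\to T$, rescale the flow parabolically by $(T-t_k)^{-1/2}$ around $(0,T)$. Near the origin it consists of a single graph. By Lemma \ref{lem:std} and the bounds just proved, a subsequence converges locally smoothly to a rotationally symmetric capillary flow on $(-\infty,0)$, with boundary spheres of positive radius. The monotone quantity in Lemma \ref{lem:mono} is nonnegative, so it has a limit as $t\to T$. Therefore the time $-1$ slice $\Gamma$ of the limit flow satisfies \eqref{eq:shrinker}.

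On $\Gamma$ we have $H\ge0$, and $v\ge\beta$ by \eqref{eq:vlower}. Since $H=\frac12\la x,\nu\ra>0$ on $\pa\Gamma$, the strong maximum principle gives $H>0$ everywhere, that is, $|x'|\nu_r>yv$. So $\nu_r>0$, and $y/|x'|$ increases along the profile, while $|x'|\to\infty$. Hence $\Gamma=\{|x'|=U(y),\ y\ge0\}$ with $U-yU'>0$. Moreover $U'\ge\sigma$, because $v\ge\beta$.

Suppose that $q(y_0)\le0$ for some $y_0\ge0$. By \eqref{eq:ode2}, $q'<0$ wherever $q\le0$, so $q$ is negative and decreasing on $(y_0,\infty)$. Then $U''=W^2q\le q(y_0+1)<0$ for $y\ge y_0+1$, which contradicts $U'\ge\sigma$. Thus $U''>0$, and $\Gamma$ is a trumpet.

On $\pa\Gamma$ we have $\kappa_1=-q(0)\sin\theta<0$ and $H>0$. Since the sequence $t_k$ was arbitrary, $\limsup_{t\to T}\kappa_1/H<0$ on $\pa\Sigma_t$.
\end{proof}

\end{document}
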